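\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{A monotone energy for $N$-solitons of the FPU lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mizumachi's theorem that a train of small,
well separated solitary waves of the FPU lattice is orbitally and
asymptotically stable in the energy space. The energy of the perturbation,
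weighted by a bounded increasing function with one step ahead of each wave,
decreases in time up to an exponentially small error. This follows from one
inequality for a quadratic form on the line, which we verify by hand.
No decay estimate for a linearized flow and no B\"acklund transformation is
used. The proof allows larger perturbations and shorter distances than the
original one, and it supplies a term that is missing from the original bound
on the limiting speeds.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Consider an infinite chain of unit masses whose neighbors interact through a
potential $V$. If $r(t,n)$ is the strain of the $n$-th spring and $p(t,n)$ is
the momentum of the $n$-th mass, then $u={}^t(r,p)$ obeys the
Fermi--Pasta--Ulam (FPU) equation
\begin{equation}
\label{eq:FPU}
\pd_tu=JH'(u),\qquad
J=\begin{pmatrix}0&e^{\pd}-1\\1-e^{-\pd}&0\end{pmatrix},\qquad
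H(u)=\sum_{n\in\Z}\Bigl(\frac12p(n)^2+V(r(n))\Bigr),
\end{equation}
where $e^{\pm\pd}f(n)=f(n\pm1)$. A solitary wave is a solution
$u_c(n-ct)$ with a localized profile $u_c={}^t(r_c,p_c)$.

Friesecke and Wattis \cite{FW} proved that such waves exist. Friesecke and
Pego showed that they resemble KdV solitons when $c$ is close to $1$
\cite{FP1}, and that they are then stable under exponentially localized
perturbations \cite{FP2}. Mizumachi obtained stability in the energy space
$l^2$, first for one wave \cite{Mi1} and then for $N$ waves that travel in
the same direction \cite{Mi2}. Our purpose is to give an elementary proof of
the last result.

We assume
\begin{equation}
\label{eq:H}\tag{H}
V\in C^\infty(\R;\R),\qquad V(0)=V'(0)=0,\qquad V''(0)=1,\qquad V'''(0)\ne0.
\end{equation}
Multiplying $u$ by $V'''(0)$, we may and do normalize $V'''(0)=1$.
Let $\phi(x)=\sech^2x$, and let $u_c$ be the wave of \cite{FP1}, centered so
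that $r_c$ is even. We need only the following property of its shape.
\begin{itemize}
\item[(P)] Let $c=1+\eps^2/6$, $\varphi_\eps=\eps^{-2}r_c(\cdot/\eps)$ and
$0<b<2$. For small $\eps>0$ the map
$\eps\mapsto\cosh(bx)\varphi_\eps\in H^2(\R)$ is $C^1$, and
$$\|\cosh(bx)(\varphi_\eps-\phi)\|_{H^2}
+\eps\|\cosh(bx)\pd_\eps\varphi_\eps\|_{H^2}=O(\eps^2).$$
\end{itemize}
This is part of what \cite{Mi2} quotes from \cite{FP1}. For completeness,
Appendix \ref{sec:profile} recalls its proof.

\begin{theorem}
\label{thm:main}
Let $0<k_1<\cdots<k_N$, $c_{i,0}=1+k_i^2\eps^2/6$ and
$c_*=1+k_1^2\eps^2/24$. There are positive constants $\eps_0$, $\delta_0$,
$L_0$, $\gamma_0$ and $A_0$, depending only on $V$ and $k_1,\dots,k_N$, with
the following property. Suppose that $0<\eps<\eps_0$ and
\begin{equation}
\label{eq:data}
u(0)=\sum_{i=1}^Nu_{c_{i,0}}(\cdot-x_{i,0})+v_0,\qquad
\|v_0\|_{l^2}<\delta_0\eps^{\frac32},\qquad
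L:=\min_{2\le i\le N}\eps(x_{i,0}-x_{i-1,0})\ge L_0,
\end{equation}
where $L=\infty$ if $N=1$. Then the solution of \eqref{eq:FPU} exists for all
$t\ge0$, and there are $C^1$-functions $x_i(t)$ and speeds
$c_*<c_{1,+}<\cdots<c_{N,+}$ such that
\begin{gather}
\label{eq:orbital}
\sup_{t\ge0}\Bigl\|u(t)-\sum_{i=1}^Nu_{c_{i,0}}(\cdot-x_i(t))\Bigr\|_{l^2}
\le A_0\bigl(\|v_0\|_{l^2}+\eps^{\frac32}e^{-\gamma_0L}\bigr),\\
\label{eq:asymptotic}
\lim_{t\to\infty}\Bigl\|u(t)-\sum_{i=1}^Nu_{c_{i,+}}(\cdot-x_i(t))
\Bigr\|_{l^2(n\ge c_*t)}=0,\qquad
\lim_{t\to\infty}\frac{dx_i}{dt}=c_{i,+}.
\end{gather}
Moreover, with $\Delta_i=\la H'(u_{c_{i,0}}(\cdot-x_{i,0})),v_0\ra_{l^2}$,
\begin{gather}
\label{eq:energy}
|H(u_{c_{i,+}})-H(u_{c_{i,0}})-\Delta_i|
\le A_0\bigl(\|v_0\|_{l^2}^2+\eps^3e^{-\gamma_0L}\bigr),\\
\label{eq:speed}
|c_{i,+}-c_{i,0}|\le A_0\bigl(\eps^{-1}|\Delta_i|
+\eps^{-1}\|v_0\|_{l^2}^2+\eps^2e^{-\gamma_0L}\bigr).
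\end{gather}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{Mi2} (we refer throughout to the 2009 preprint) assumes
$\|v_0\|_{l^2}<\delta_0\eps^2$ and $L\ge k_1^{-1}|\log(\delta_0\eps)|$.
For small $\delta_0$ these conditions imply \eqref{eq:data}.
\end{remark}

\begin{remark}
\label{rem:correction}
In that theorem, \eqref{eq:speed} is printed without the term
$\eps^{-1}|\Delta_i|$. In this form the inequality is false. Take $N=1$,
$x_{1,0}=0$ and $v_0=u_c-u_{c_{1,0}}$. The solution is the wave of speed $c$,
so $c_{1,+}=c$, whereas $\|v_0\|_{l^2}^2=O(|c-c_{1,0}|^2)$ as
$c\to c_{1,0}$. For $N\ge2$ and large $L$, \eqref{eq:energy} shows the same
first order change of speed. We recover the printed bound when $\Delta_i=0$,
and in general $\eps^{-1}|\Delta_i|=O(\eps^{1/2}\|v_0\|_{l^2})$.
All other conclusions of the theorem are contained in Theorem \ref{thm:main}.
\end{remark}

The lattice has no conserved quantity associated with continuous
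translations, so the usual variational proof of orbital stability is not
available. The works \cite{FP2,Mi1,Mi2} rely instead on exponential decay of
the linearized flow in a weighted space, as Pego and Weinstein \cite{PW} did
for KdV. For one wave, Hoffman and Wayne \cite{HW2} found a simpler
derivation of this decay from the corresponding result for the Toda lattice
\cite{MP}. For $N$ co-propagating waves, the only proof known to us is that
of \cite{Mi2}. It splits the perturbation into $N+1$ parts, divides the
linearized equation into three frequency ranges, and treats the lowest range
by B\"acklund transformations of KdV $N$-solitons.

For generalized KdV equations, Martel and Merle \cite{MM} proved asymptotic
stability directly from a virial identity, and Martel, Merle and Tsai
\cite{MMT} handled several solitons by monotonicity of localized masses.
See \cite{HM} for a recent direct virial argument in another setting. These
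proofs use conservation laws and a variational argument to keep the
perturbation small. The $L^2$ results for KdV in \cite{MV,AMV,MT} use the
Miura or Gardner transform, or the linear estimate of \cite{PW}. Hoffman and
Wayne \cite{HW1} remarked that they knew of no virial identity for
perturbations of FPU solitary waves.

We will use a virial functional whose weight is \emph{positive}, so that it
gives orbital stability and local decay at once. The model is Kato's identity
\cite{K} with an exponential weight. If $v$ solves the linearized KdV
equation $\pd_tv+\pd_x(\pd_x^2v-4v+12\phi v)=0$, then
$$\frac{d}{dt}\int_\R e^{2x}v^2\,dx=-6Q(e^xv),\qquad
Q(w):=\int_\R\bigl\{(w')^2+(1-4\phi+2\phi')w^2\bigr\}dx.$$
The key observation is that $Q$ is positive under one suitable constraint.

\begin{theorem}
\label{thm:Q}
Let $G_0=e^{-x}\phi-\frac12e^x\phi'$. There are $\nu_0,C_0>0$ such that
every real $w\in H^1(\R)$ satisfies
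$$Q(w)\ge\nu_0\|w\|_{H^1}^2-C_0\Bigl(\int_\R wG_0\,dx\Bigr)^2.$$
\end{theorem}

The constraint holds if $v$ is orthogonal to $\phi$ and to $e^{2x}\phi'$.
These are exactly the conditions we want for other reasons. The first makes
the variation of the speed quadratic in $v$, and the second removes the
variation of the phase from the virial identity.

Several ingredients are borrowed. The first orthogonality condition and the
use of the convexity of $H$ come from \cite{FP2}. A weighted relative energy
appears in \cite[Lemma 3.3]{Mi2}, where the terms containing the solitary
waves are errors to be controlled by the linear decay estimate. Here we keep
these terms and show that the full quadratic form has a sign. The treatment
of several waves and of the region $n\ge c_*t$ adapts ideas of
\cite{MM,MMT,Mi1}. No result of \cite{Mi1,Mi2} is used.

The paper is organized as follows. Section \ref{sec:decomp} rescales the
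lattice and fixes the modulation parameters. Section \ref{sec:virial} derives
the virial inequalities, and Section \ref{sec:proof} deduces Theorem
\ref{thm:main}. Section \ref{sec:positivity}, which is independent of the
dynamics, proves Theorem \ref{thm:Q} and its lattice version.

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, where $C$ depends only on
$V$ and $k_1,\dots,k_N$. For a function $F$ on $\R$ we put
$F_{k,y}(x)=F(k(x-y))$.

\section{Decomposition of the solution in the KdV scale}
\label{sec:decomp}
Let
$$h=\eps/2,\qquad\Gamma=h\Z,\qquad\lambda=24\eps^{-2}=6h^{-2},\qquad
\tau=\eps^3t/24.$$
A dot denotes $\pd_\tau$. For functions on $\Gamma$ we write
$(f,g)=h\sum_{x\in\Gamma}f(x)g(x)$, $\|f\|^2=(f,f)$ and
$$f^\pm=f(\cdot\pm h),\qquad Df=\frac{f^+-f}{h},\qquad
\nabla f=\frac{f^+-f^-}{2h},\qquad\|f\|_1^2=\|f\|^2+\|Df\|^2.$$
The operator $\nabla$ is skew-adjoint, and
$\|f\|_\infty^2\le2\|f\|\|Df\|\le\|f\|_1^2$.

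We place each momentum halfway between the two adjacent strains. That is, we
define $z=\cS u$ on $\Gamma$ by
$$z(\eps n)=\eps^{-2}r(n),\qquad z(\eps n-h)=-\eps^{-2}p(n).$$
Let $\chi$ be the indicator function of $\eps\Z\subset\Gamma$, and let
$W(z)=\chi\eps^{-4}V(\eps^2z)+(1-\chi)z^2/2$. Primes on $W$ are derivatives
in $z$. Then \eqref{eq:FPU} becomes the scalar equation
\begin{equation}
\label{eq:z}
\dot z=-\lambda\nabla W'(z),\qquad\text{and}\qquad
\|u\|_{l^2}^2=2\eps^3\|z\|^2,\quad H(u)=2\eps^3(1,W(z)).
\end{equation}

For $c=1+k^2\eps^2/6$, let $\Phi(k,y)=\cS[u_c(\cdot-y/\eps)]$. This solves
\eqref{eq:z} when $\dot y=\lambda+4k^2$, so
\begin{equation}
\label{eq:wave}
(\lambda+4k^2)\pd_y\Phi=-\lambda\nabla W'(\Phi).
\end{equation}
By conservation of energy, $\Theta(k):=(1,W(\Phi(k,y)))$ is independent of
$y$. Since $cp_c(x)=-\int_{x-1}^xV'(r_c)$, the function $\Phi(k,y)$ equals
$\Phi^0_k(x-y)$ on $\eps\Z$ and $\Phi^1_k(x-y)$ on $\eps\Z+h$, where
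$$\Phi^0_k(x)=k^2\varphi_{k\eps}(kx),\qquad
\Phi^1_k(x)=\frac1{2hc}\int_{x-h}^{x+h}\eps^{-2}V'(\eps^2\Phi^0_k(x'))\,dx'.$$
Thus (P) gives, for every $b<2$ and locally uniformly in $k>0$,
\begin{equation}
\label{eq:shape}
\bigl|\pd\{\Phi_k^l(x)-k^2\phi(kx)\}\bigr|\le C_b\,\eps e^{-bk|x|}
\qquad(l=0,1,\quad\pd=1,\ \pd_x,\ \pd_k).
\end{equation}

Next we introduce a bounded substitute for the weight $e^{2x}$. Let
$\mu\in(0,\frac12)$ be the absolute constant of Lemma \ref{lem:coercive}
below, and set
$$a=1-\mu,\qquad\psi(x)=\frac{e^{2ax}}{1+\mu e^{2ax}},\qquad
\zeta(x)=\frac{e^{ax}}{1+\mu e^{2ax}}.$$
Then $\zeta^2\le\psi\le\min(\mu^{-1},e^{2ax})$,
$\frac12e^{-a|x|}\le\zeta\le\mu^{-1}e^{-a|x|}$, and
\begin{equation}
\label{eq:weight}
\psi'=2a\zeta^2,\qquad
\psi(x+l)-\psi(x)=2\sinh(al)\,\zeta(x)\zeta(x+l)\quad(l\in\R).
\end{equation}

Given parameters $\bp=(\kappa_i,y_i)_{1\le i\le N}$, we write
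$$z=U+v,\qquad U=\sum_{i=1}^NU_i,\qquad U_i=\Phi(\kappa_i,y_i),$$
and
$$\phi_i=k_i^2\phi_{k_i,y_i},\quad\psi_i=\psi_{k_i,y_i},\quad
\zeta_i=\zeta_{k_i,y_i},\quad g_i=(\psi\phi')_{k_i,y_i},\quad
\omega_i=e^{-(2-\mu)k_i|x-y_i|}.$$
The parameters will be determined by
\begin{equation}
\label{eq:orth}
(v,W'(U_i))=(v,g_i)=0\qquad(1\le i\le N).
\end{equation}
Let $\gamma_0=\mu k_1$ and
$\rho=\exp\{-\gamma_0\min_i(y_{i+1}-y_i)\}$, with $\rho=0$ if $N=1$.
We work under the assumption
\begin{equation}
\label{eq:small}
\eps+\|v\|+\sum_{i=1}^N|\kappa_i-k_i|+\rho\le\eta,
\end{equation}
where $\eta>0$ is small. The symbol $o(1)$ stands for a quantity that tends
to $0$ with $\eta$, uniformly in all other variables.

By \eqref{eq:shape} with some $b>2-\mu$,
\begin{equation}
\label{eq:Ui}
\begin{gathered}
U_i=\phi_i+o(1)\omega_i,\qquad W'(U_i)=\phi_i+o(1)\omega_i,\\
\pd_yU_i=-\pd_x\phi_i+o(1)\omega_i,\qquad
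\pd_kU_i=\pd_{k_i}\phi_i+o(1)\omega_i.
\end{gathered}
\end{equation}
All these functions are $O(\omega_i)$, and so are $g_i$ and its first three
derivatives. Since $\omega_i\le4\zeta_i^2e^{-\gamma_0|x-y_i|}$, and since
$\psi_i\le e^{-\gamma_0|x-y_i|}$ for $x\le y_i$,
\begin{equation}
\label{eq:tails}
\omega_i\lesssim\zeta_i^2,\qquad
\omega_i\omega_j\lesssim\rho\zeta_i^2\quad(j\ne i),\qquad
\psi_i\omega_j\lesssim\rho\zeta_j^2\quad(j<i).
\end{equation}
Comparing sums with integrals, we obtain from \eqref{eq:Ui}
\begin{equation}
\label{eq:matrix}
\begin{pmatrix}
(\pd_kU_i,W'(U_i))&(\pd_yU_i,W'(U_i))\\
(\pd_kU_i,g_i)&(\pd_yU_i,g_i)
\end{pmatrix}
=\begin{pmatrix}2k_i^2&0\\ *&-k_i^2\int_\R\psi(\phi')^2dx\end{pmatrix}+o(1),
\end{equation}
where $*$ is a constant. The first row is exactly $(\Theta'(\kappa_i),0)$.
The corresponding pairings between different waves are $O(\rho)$.

\begin{lemma}
\label{lem:decomp}
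Let $\eta$ be small. Put $\bp_0=(k_i,\eps x_{i,0})_{1\le i\le N}$ and
$\delta=\|\cS v_0\|$. If $\eps+\delta+e^{-\gamma_0L}$ is sufficiently small,
there is a $\bp(0)$ that satisfies \eqref{eq:orth} at $\tau=0$ and
\begin{equation}
\label{eq:initial}
|\bp(0)-\bp_0|+\|v(0)\|\lesssim\delta.
\end{equation}
Any solution $\bp$ of \eqref{eq:orth} and \eqref{eq:small} at a given time
extends uniquely to a $C^1$ solution of \eqref{eq:orth} at nearby times.
\end{lemma}

\begin{proof}
Let $\mathcal G(\bp)\in\R^{2N}$ be the vector of the pairings in
\eqref{eq:orth}. Under \eqref{eq:small} its Jacobian is $-\mathcal A+o(1)$,
where $\mathcal A$ is the constant invertible block diagonal matrix with the
blocks on the right of \eqref{eq:matrix}. As $\mathcal G(\bp_0)=O(\delta)$,
the map $\bp\mapsto\bp+\mathcal A^{-1}\mathcal G(\bp)$ is a contraction of a
ball of radius $O(\delta)$ about $\bp_0$. The last assertion is the implicit
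function theorem.
\end{proof}

For the rest of this section and in Section \ref{sec:virial}, $\bp$ is $C^1$
and \eqref{eq:orth} and \eqref{eq:small} hold on a time interval. We define
the stress, the relative energy density and the local norm of $v$ by
\begin{gather*}
s=W'(U+v)-W'(U),\qquad E=W(U+v)-W(U)-W'(U)v,\\
w_i=\zeta_is,\qquad\cN^2=\sum_{i=1}^N\|w_i\|^2.
\end{gather*}
Since $\|v\|_\infty\le h^{-1/2}\|v\|$, we have $\eps^2(|U|+|v|)=o(1)$.
Hence $\lambda W'''=24\chi+o(1)$ and $W''=1+o(1)$ at all arguments that occur
below. Taylor's formula yields
\begin{gather}
\label{eq:T1}
s=(1+o(1))v,\qquad2E=(1+o(1))s^2,\qquad
\lambda(s-W''(U)v)=(12\chi+o(1))s^2,\\
\label{eq:T2}
\lambda|s-v|\lesssim s^2+|s|,\qquad
\lambda|s-W''(U_i)v|\lesssim s^2+|s|\sum_{j\ne i}\omega_j,\\
\label{eq:T3}
\lambda(s^2-2E)=(24\chi+o(1))Us^2+O(|s|^3).
\end{gather}
For \eqref{eq:T3}, integrate $\pd_v(s^2-2E)=2s(W''(U+v)-1)$ in $v$.
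We will often use
\begin{equation}
\label{eq:local}
(|s|,\omega_i)\lesssim(|s|,\zeta_i^2)\lesssim\|w_i\|,\qquad
(s^2,\omega_i)\lesssim\|w_i\|^2,\qquad\|w_i\|=o(1).
\end{equation}

Let $\beta_i=\dot y_i-\lambda-4\kappa_i^2$,
$\ell_i=\dot\kappa_i\pd_kU_i+\beta_i\pd_yU_i$ and $\ell=\sum_i\ell_i$.
By \eqref{eq:z} and \eqref{eq:wave},
\begin{equation}
\label{eq:v}
\dot v=-\lambda\nabla s-\ell-R,\qquad
R=\lambda\nabla\Bigl(W'(U)-\sum_iW'(U_i)\Bigr).
\end{equation}
The points $x\pm h$ lie in the same coset of $\eps\Z$. On that coset $W$ does
not depend on $x$, and $U_i$ is the restriction of a $C^1$-function on $\R$.
So $R(x)$ is the mean of $\lambda\sum_i(W''(U)-W''(U_i))\pd_xU_i$ over
$[x-h,x+h]$, and
\begin{equation}
\label{eq:R}
|R|\lesssim\sum_{i\ne j}\omega_i\omega_j\lesssim\rho\sum_i\zeta_i^2.
\end{equation}

\begin{lemma}
\label{lem:modulation}
If $\eta$ is small, then for $1\le i\le N$,
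\begin{equation}
\label{eq:modulation}
|\dot\kappa_i|\lesssim\|w_i\|^2+\rho,\qquad|\beta_i|\lesssim\|w_i\|+\rho.
\end{equation}
\end{lemma}

\begin{proof}
We differentiate \eqref{eq:orth} and use \eqref{eq:v}, \eqref{eq:wave} and
$\dot U_i=(\lambda+4\kappa_i^2)\pd_yU_i+\ell_i$. This gives
\begin{align*}
(\ell+R,W'(U_i))&=-(\lambda+4\kappa_i^2)(s-W''(U_i)v,\pd_yU_i)
+(W''(U_i)v,\ell_i),\\
(\ell+R,g_i)&=(\lambda(s-v),\nabla g_i)+(v,\lambda(\nabla-\pd_x)g_i)
-(4\kappa_i^2+\beta_i)(v,\pd_xg_i).
\end{align*}
Here $\lambda(\nabla-\pd_x)g_i=O(\omega_i)$, because $\lambda h^2=6$. Let
$m_i=|\dot\kappa_i|+|\beta_i|$ and $m=\sum_im_i$. We evaluate the left sides
by \eqref{eq:matrix} and \eqref{eq:R}, and the right sides by
\eqref{eq:tails}, \eqref{eq:T2} and \eqref{eq:local}, to get
\begin{align*}
|\dot\kappa_i|&\lesssim\|w_i\|^2+m_i\|w_i\|+\rho(1+m),\\
|\beta_i|&\lesssim|\dot\kappa_i|+\|w_i\|+m_i\|w_i\|+\rho(1+m).
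\end{align*}
Summing over $i$ shows $m=o(1)(1+m)$, so $m\le1$. The two inequalities then
give $m_i\lesssim\|w_i\|+\rho$. Inserting this into the first one completes
the proof.
\end{proof}

\section{Virial inequalities}
\label{sec:virial}
We first compute the rate of change of the relative energy with an arbitrary
translate of the weight.

\begin{lemma}
\label{lem:virial}
Let $k\in[k_1/2,k_N]$, and let $y(\tau)$ be a $C^1$-function such that
$\sigma=\dot y-\lambda$ satisfies $|\sigma|\le5k_N^2$. Put
$\psi_*=\psi_{k,y}$, $\zeta_*=\zeta_{k,y}$ and $w=\zeta_*s$. Then
\begin{equation}
\label{eq:virial}
\frac{d}{d\tau}(\psi_*,E)=-ak\bigl\{3\|Dw\|^2+(\sigma-a^2k^2)\|w\|^2\bigr\}
+o(1)\|w\|_1^2+\sum_{j=1}^NS_j+O(\rho\cN),
\end{equation}
where
\begin{equation}
\label{eq:Sj}
S_j=\bigl(24ak\chi\zeta_*^2\phi_j-12\chi\psi_*\pd_x\phi_j
+o(1)\psi_*\omega_j,\,s^2\bigr)-(\psi_*s,\ell_j).
\end{equation}
Moreover,
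\begin{equation}
\label{eq:Sjbound}
|S_j|\lesssim\|\psi_*\omega_j\zeta_j^{-2}\|_\infty\,\|w_j\|(\|w_j\|+\rho)
\lesssim\|w_j\|^2+\rho\cN.
\end{equation}
\end{lemma}

\begin{proof}
Since $\dot E=s\dot v+(s-W''(U)v)\dot U$, equation \eqref{eq:v} gives
\begin{equation}
\label{eq:dE}
\frac{d}{d\tau}(\psi_*,E)=-\lambda(\psi_*s,\nabla s)+(\dot\psi_*,E)
+(\psi_*\dot U,s-W''(U)v)-(\psi_*s,\ell+R).
\end{equation}
Let $\alpha=ak$. Summation by parts, \eqref{eq:weight} and $\lambda h^2=6$
show that
\begin{align*}
-\lambda(\psi_*s,\nabla s)&=\frac\lambda2(D\psi_*,ss^+)
=\lambda\frac{\sinh\alpha h}{h}(w,w^+)
=\lambda\frac{\sinh\alpha h}{h}\Bigl(\|w\|^2-\frac{h^2}2\|Dw\|^2\Bigr)\\
&=\alpha\bigl\{(\lambda+\alpha^2)\|w\|^2-3\|Dw\|^2\bigr\}+O(h^2)\|w\|_1^2.
\end{align*}
Next, $\dot\psi_*=-2\alpha(\lambda+\sigma)\zeta_*^2$. By \eqref{eq:T1} and
\eqref{eq:T3},
\begin{align*}
(\dot\psi_*,E)&=-\alpha(\lambda+\sigma+o(1))\|w\|^2
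+\alpha(\zeta_*^2,\lambda(s^2-2E))\\
&=-\alpha(\lambda+\sigma)\|w\|^2
+\sum_j\bigl(24\alpha\chi\phi_j+o(1)\omega_j,\zeta_*^2s^2\bigr)
+o(1)\|w\|_1^2,
\end{align*}
where the cubic term was bounded by
$(|s|,w^2)\le\|s\|\|w\|\|w\|_\infty=o(1)\|w\|_1^2$.
The two large terms $\pm\alpha\lambda\|w\|^2$ cancel.

By \eqref{eq:Ui} and Lemma \ref{lem:modulation},
$\dot U=\lambda\sum_j(-\pd_x\phi_j+o(1)\omega_j)$. Hence \eqref{eq:T1} gives
$$(\psi_*\dot U,s-W''(U)v)
=\sum_j\bigl(-12\chi\pd_x\phi_j+o(1)\omega_j,\psi_*s^2\bigr).$$
Finally, $(\psi_*s,R)=O(\rho\cN)$ by \eqref{eq:R}. This proves
\eqref{eq:virial}. The bound \eqref{eq:Sjbound} follows from
$\zeta_*^2\le\psi_*$, $|\ell_j|\lesssim(\|w_j\|+\rho)\omega_j$,
\eqref{eq:tails} and \eqref{eq:local}.
\end{proof}

When the weight follows the $i$-th wave, the term $S_i$ combines with the
first term of \eqref{eq:virial} into a discrete version of $Q$. The following
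lemma is proved in Section \ref{sec:positivity}.

\begin{lemma}
\label{lem:coercive}
Let $K=24\phi-12a^{-1}\phi'\psi/\zeta^2$ and
$G=(\phi-\frac12\psi\phi')/\zeta$. One can choose $\mu\in(0,\frac12)$ so that
the following holds. For each $k>0$ there are $\nu,C,h_0>0$ such that for all
$h\in(0,h_0)$, $y\in\R$ and $w\in l^2(\Gamma)$,
\begin{equation}
\label{eq:coercive}
3\|Dw\|^2+k^2(4-a^2)\|w\|^2-k^2(\chi K_{k,y},w^2)
\ge\nu\|w\|_1^2-C(G_{k,y},w)^2.
\end{equation}
\end{lemma}

Let $\cE_0=(1,E)$ and $\cE_i=(\psi_i,E)$ for $1\le i\le N$, and put $w_0=0$.

\begin{lemma}
\label{lem:Ei}
There are $\nu_1,C_1>0$ such that, if $\eta$ is small,
\begin{equation}
\label{eq:Ei}
\dot\cE_i\le-\nu_1\|w_i\|^2+C_1\sum_{j>i}\|w_j\|^2+C_1\rho\cN
\qquad(0\le i\le N).
\end{equation}
\end{lemma}

\begin{proof}
For $i=0$ we use \eqref{eq:dE} with $\psi_*=1$. The first two terms vanish,
and the other two are $O(\cN^2+\rho\cN)$ by the estimates just made.

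For $i\ge1$ we apply Lemma \ref{lem:virial} with $(k,y)=(k_i,y_i)$, so that
$w=w_i$ and $\sigma=4k_i^2+o(1)$. By \eqref{eq:Sjbound} and
\eqref{eq:tails}, we have $S_j=O(\rho\cN)$ for $j<i$ and
$S_j=O(\|w_j\|^2+\rho\cN)$ for $j>i$. It remains to treat $S_i$.

The orthogonality conditions \eqref{eq:orth}, together with \eqref{eq:Ui}
and $s=(1+o(1))v$, imply
\begin{equation}
\label{eq:almost}
|(s,\phi_i)|+|(s,g_i)|=o(1)(|s|,\omega_i)=o(1)\|w_i\|.
\end{equation}
Since $\psi_i\pd_yU_i=-k_i^3g_i+o(1)\omega_i$, Lemma \ref{lem:modulation}
and \eqref{eq:almost} give
$$|(\psi_is,\ell_i)|\lesssim\bigl(|\dot\kappa_i|+o(1)|\beta_i|\bigr)\|w_i\|
\le o(1)\|w_i\|^2+O(\rho\cN).$$
Therefore
$$S_i=ak_i^3(\chi K_{k_i,y_i},w_i^2)+o(1)\|w_i\|^2+O(\rho\cN).$$
Thus the principal part of \eqref{eq:virial} is $-ak_i$ times the left side
of \eqref{eq:coercive}. By \eqref{eq:almost} again,
$$(G_{k_i,y_i},w_i)=k_i^{-2}(s,\phi_i)-\tfrac12(s,g_i)=o(1)\|w_i\|.$$
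Lemma \ref{lem:coercive} now bounds the principal part from above by
$-(ak_i\nu+o(1))\|w_i\|_1^2$. This absorbs the terms $o(1)\|w_i\|_1^2$ and
proves \eqref{eq:Ei}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
The inequalities \eqref{eq:Ei} form a triangular system. Fix $M\ge2$ with
$\nu_1M\ge2C_1+2$, and let
$$\cE=\sum_{i=0}^NM^i\cE_i=\Bigl(1+\sum_{i=1}^NM^i\psi_i,\ E\Bigr).$$
When we add the inequalities with the weights $M^i$, the coefficient of
$\|w_j\|^2$ is at most $-\nu_1M^j+2C_1M^{j-1}\le-2$. Hence, by Young's
inequality and \eqref{eq:T1},
\begin{equation}
\label{eq:Lyapunov}
\dot\cE+\cN^2\le C\rho^2,\qquad C^{-1}\|v\|^2\le\cE\le C\|v\|^2.
\end{equation}
We now fix $\eta$ so small that the preceding lemmas apply, and that the
$o(1)$ terms met below can be absorbed.

\begin{proof}[Proof of \eqref{eq:orbital}]
Let $\delta=\|\cS v_0\|=(2\eps^3)^{-1/2}\|v_0\|_{l^2}$ and
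$\rho_0=e^{-\gamma_0L}$. The vector field in \eqref{eq:FPU} is Lipschitz on
bounded subsets of $l^2$, so the solution exists as long as it stays bounded.
Starting from the $\bp(0)$ of Lemma \ref{lem:decomp}, let $[0,T_*)$ be the
maximal interval on which $z$ exists and a $C^1$-function $\bp$ satisfies
\eqref{eq:orth} and \eqref{eq:small}.

By Lemma \ref{lem:modulation}, $\dot y_i=\lambda+4k_i^2+o(1)$. So the
distances $y_{i+1}-y_i$ grow at least linearly, and
$\rho(\tau)\lesssim\rho_0e^{-\sigma_0\tau}$ with a constant $\sigma_0>0$.
Integrating \eqref{eq:Lyapunov} and then \eqref{eq:modulation}, and using
\eqref{eq:initial}, we obtain
\begin{equation}
\label{eq:apriori}
\sup_{\tau<T_*}\|v\|^2+\int_0^{T_*}\cN^2d\tau\lesssim\delta^2+\rho_0^2,
\qquad\int_0^{T_*}|\dot\kappa_i|\,d\tau\lesssim\delta^2+\rho_0.
\end{equation}
In particular $\|v\|+\sum_i|\kappa_i-k_i|+\rho\lesssim\delta+\rho_0$. If
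$\eps_0$ and $\delta_0$ are small and $L_0$ is large, \eqref{eq:small}
therefore holds with $\eta/2$ in place of $\eta$. If $T_*$ were finite, $z$
would extend past $T_*$, the function $\bp$ would have a limit at $T_*$
because $\dot\bp$ is bounded, and Lemma \ref{lem:decomp} would extend it
further. Hence $T_*=\infty$, and
$$\sup_{\tau\ge0}\Bigl\|z-\sum_i\Phi(k_i,y_i)\Bigr\|\lesssim\delta+\rho_0.$$
With $x_i=y_i/\eps$, this is \eqref{eq:orbital}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:asymptotic}]
By \eqref{eq:apriori}, $\kappa_i$ has a limit
$\kappa_{i,+}=k_i+O(\delta+\rho_0)$. Let
$c_{i,+}=1+\kappa_{i,+}^2\eps^2/6$, so that $c_*<c_{1,+}<\cdots<c_{N,+}$.
The region $n\ge c_*t$ corresponds to
$$\Gamma_\tau=\{x\in\Gamma:\ x\ge(\lambda+k_1^2)\tau-h\}.$$
Apply Lemma \ref{lem:virial} with $k=k_1/2$ and
$y(\tau)=Y+(\lambda+k_1^2/2)\tau$, where $Y\in\R$ is arbitrary. Since
$\sigma-a^2k^2\ge k_1^2/4$, the first term of \eqref{eq:virial} absorbs the
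second. Thus
$$\frac{d}{d\tau}(\psi_*,E)\le C(\cN^2+\rho^2)$$
with $C$ independent of $Y$. For each $Y$ we have $\psi_*\ge\frac12$ on
$\Gamma_\tau$ when $\tau$ is large. Consequently, for all $Y$ and all
$T\ge0$,
$$\limsup_{\tau\to\infty}\ h\sum_{x\in\Gamma_\tau}v^2
\lesssim(\psi_*,E)\big|_{\tau=T}+\int_T^\infty(\cN^2+\rho^2)\,d\tau.$$
The first term on the right tends to $0$ as $Y\to\infty$ with $T$ fixed, by
dominated convergence. The second tends to $0$ as $T\to\infty$. So the left
side is $0$. As $\|U_i-\Phi(\kappa_{i,+},y_i)\|\to0$, we obtain the first
limit in \eqref{eq:asymptotic}.

Since $y_i-(\lambda+k_1^2)\tau\to\infty$, the weight $\zeta_i$ tends to $0$
uniformly outside $\Gamma_\tau$. As $\|v\|$ is bounded, it follows that
$\|w_i\|\to0$. Lemma \ref{lem:modulation} gives $\beta_i\to0$, whence
$dx_i/dt=\dot y_i/\lambda\to c_{i,+}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:energy} and \eqref{eq:speed}]
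Let $U_j^0=\Phi(k_j,\eps x_{j,0})$. At $\tau=0$ we have
$v=\cS v_0+\sum_j(U_j^0-U_j)$ and $\|U_j^0-U_j\|\lesssim\delta$. We pair $v$
with $W'(U_i)$ and use \eqref{eq:orth}. The terms with $j\ne i$ are
$O(\rho_0)$, and
\begin{align*}
(\cS v_0,W'(U_i))&=(2\eps^3)^{-1}\Delta_i+O(\delta^2),\\
(U_i^0-U_i,W'(U_i))&=\Theta(k_i)-\Theta(\kappa_i(0))+O(\delta^2)
\end{align*}
by Taylor's formula. Combining this with the second bound in
\eqref{eq:apriori}, we get
$$\Theta(\kappa_{i,+})-\Theta(k_i)=(2\eps^3)^{-1}\Delta_i+O(\delta^2+\rho_0).$$
Multiplication by $2\eps^3$ gives \eqref{eq:energy}. Since
$\Theta'=2k_i^2+o(1)$ between $k_i$ and $\kappa_{i,+}$ and
$|c_{i,+}-c_{i,0}|\lesssim\eps^2|\kappa_{i,+}-k_i|$, we also obtain
\eqref{eq:speed}.
\end{proof}

\section{Positivity of the virial form}
\label{sec:positivity}
\begin{proof}[Proof of Theorem \ref{thm:Q}]
It suffices to prove $Q(w)\gtrsim\|w\|_{H^1}^2$ for $w\in C_0^\infty(\R)$
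with $\int wG_0\,dx=0$. The general case follows by subtracting a multiple of
a fixed test function, and by density.

Put $\xi=\tanh x$ and $w=f(\xi)\sech x$. Then $\phi=1-\xi^2$,
$\phi'=-2\xi\phi$ and $G_0=(1+\xi^2)\sech x$. Let
$$[f,g]=\int_{-1}^1(1-\xi^2)fg\,d\xi,\qquad
\cD(f)=\int_{-1}^1(1-\xi^2)^2(f')^2d\xi.$$
From $(\sech x)''=(1-2\phi)\sech x$ we get
$\int\{(w')^2+(1-2\phi)w^2\}dx=\cD(f)$. Therefore
\begin{equation}
\label{eq:Qf}
Q(w)=\cD(f)-[(2+4\xi)f,f],\qquad\int_{-1}^1(1+\xi^2)f\,d\xi=0.
\end{equation}
The Gegenbauer polynomials $C_n^{(3/2)}$, of degree $n\ge0$, form a complete
orthogonal system for $[\cdot,\cdot]$ and satisfy
$-((1-\xi^2)^2g')'=n(n+3)(1-\xi^2)g$; see \cite[\S4.7]{Sz}. So if we write
$$f=A+B\xi+f_1,\qquad[f_1,1]=[f_1,\xi]=0,$$
then $\cD(f)=\frac{16}{15}B^2+\cD(f_1)$ and $\cD(f_1)\ge10[f_1,f_1]$.

Let $f_0=A+f_1$ and $\Lambda=[\xi^2,f_0]$. Using $[1,1]=\frac43$,
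$[\xi,\xi]=\frac4{15}$ and $2+4\xi\le6$, we find
\begin{equation}
\label{eq:Qlower}
\begin{split}
Q(w)&=\tfrac8{15}B^2-8B\Lambda-\tfrac83A^2+\cD(f_1)-[(2+4\xi)f_1,f_1]\\
&\ge\tfrac8{15}\bigl(B-\tfrac{15}2\Lambda\bigr)^2
-30\Lambda^2-\tfrac83A^2+\tfrac25\cD(f_1).
\end{split}
\end{equation}
Since $\xi$ is odd, $f_0$ also satisfies the constraint in \eqref{eq:Qf}.
Subtracting multiples of this constraint and integrating by parts gives
\begin{align*}
\tfrac43A&=\int_{-1}^1\bigl\{1-\xi^2-\tfrac12(1+\xi^2)\bigr\}f_0\,d\xi
=-\tfrac12\int_{-1}^1\xi\,(1-\xi^2)f_1'\,d\xi,\\
\Lambda&=\int_{-1}^1\bigl\{\xi^2-\xi^4-\tfrac1{10}(1+\xi^2)\bigr\}f_0\,d\xi
=\tfrac1{10}\int_{-1}^1\xi(1-2\xi^2)\,(1-\xi^2)f_1'\,d\xi.
\end{align*}
As $\int_{-1}^1\xi^2d\xi=\frac23$ and
$\int_{-1}^1\xi^2(1-2\xi^2)^2d\xi=\frac{22}{105}$, the Schwarz inequality
yields
$$\tfrac83A^2\le\tfrac14\cD(f_1),\qquad30\Lambda^2\le\tfrac{11}{175}\cD(f_1).$$
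Now $\frac25-\frac14-\frac{11}{175}=\frac{61}{700}$, so \eqref{eq:Qlower}
implies
$$Q(w)\ge\tfrac8{15}\bigl(B-\tfrac{15}2\Lambda\bigr)^2
+\tfrac{61}{700}\cD(f_1).$$
Thus $Q(w)$ controls $[f_1,f_1]$, $A^2$, $\Lambda^2$ and $B^2$, and hence
$[f,f]=\int\phi w^2dx$. Since $\|w\|_{H^1}^2\le Q(w)+8\int\phi w^2dx$, the
theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coercive}]
By the definitions of $\psi$ and $\zeta$,
$$K=24\phi-12a^{-1}(1+\mu e^{2ax})\phi',\qquad
G=(e^{-ax}+\mu e^{ax})\phi-\tfrac12e^{ax}\phi'.$$
Recall that $a=1-\mu<1$ and $\phi+|\phi'|\lesssim e^{-2|x|}$. As $\mu\to0$,
therefore, $K\to24\phi-12\phi'$ uniformly and $G\to G_0$ in $L^2$. By Theorem
\ref{thm:Q}, we can fix $\mu$ so small that for all $f\in H^1(\R)$,
\begin{equation}
\label{eq:continuous}
\int_\R\Bigl\{3(f')^2+\Bigl(4-a^2-\frac K2\Bigr)f^2\Bigr\}dx
+3C_0\Bigl(\int_\R Gf\,dx\Bigr)^2\ge2\nu_0\|f\|_{H^1}^2.
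\end{equation}

After the change of variable $x\mapsto k(x-y)$ we may assume $k=1$ and $y=0$,
provided that we allow $\Gamma$ to be any translate of $h\Z$. Let $f$ be the
piecewise linear interpolant of $w$, so that $\|f'\|_{L^2}=\|Dw\|$. For
$F\in W^{1,1}(\R)$, $l>0$ and $x_0\in\R$,
$$\Bigl|l\sum_{n\in\Z}F(x_0+nl)-\int_\R F\,dx\Bigr|\le l\|F'\|_{L^1}.$$
We apply this to $f^2$ and $Gf$ with $l=h$, and to $Kf^2$ with $l=2h$. Since
$K\in W^{1,\infty}$ and $G\in H^1$,
\begin{gather*}
\|w\|^2=\int f^2dx+O(h)\|f\|_{H^1}^2,\qquad
(\chi K,w^2)=\frac12\int Kf^2dx+O(h)\|f\|_{H^1}^2,\\
(G,w)=\int Gf\,dx+O(h)\|f\|_{H^1}.
\end{gather*}
For small $h$, \eqref{eq:coercive} now follows from \eqref{eq:continuous}.
\end{proof}

\appendix
\section{The shape of $u_c$}
\label{sec:profile}
We derive (P) by the fixed point argument of Friesecke and Pego. Their
Theorem 1.1 in \cite{FP1} provides an even profile $r_c$ with
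$\varphi_\eps\to\phi$ in $H^1(\R)$ as $\eps\to0$. In terms of
$\varphi=\varphi_\eps$, the profile equation
$c^2r_c''=(e^\pd-2+e^{-\pd})V'(r_c)$ reads
\begin{equation}
\label{eq:fixed}
\varphi=P_\eps\Bigl(\varphi^2\int_0^1(1-\theta)V'''(\theta\eps^2\varphi)
\,d\theta\Bigr).
\end{equation}
Here $P_\eps$ is the Fourier multiplier with symbol $c^2/\Omega-\eps^2$, and
$$\Omega=\frac13+\frac{\eps^2}{36}+\xi^2\Sigma(\eps\xi),\qquad
\Sigma(X)=\frac1{X^2}\Bigl(1-\frac{4\sin^2(X/2)}{X^2}\Bigr).$$
The function $\Sigma$ is even and entire, and $\Sigma(0)=\frac1{12}$. In
particular $P_0=12(4-\pd_x^2)^{-1}$, and $\phi$ solves \eqref{eq:fixed} at
$\eps=0$.

Fix $b<2$, and let $|\operatorname{Im}\xi|\le b$ and
$\Xi=\min(1+|\xi|,|\eps|^{-1})$. Constants may now depend on $b$. For small
$\eps$ we have $|\Omega|\gtrsim\Xi^2$. Indeed, if $|\eps\xi|$ is less than a
small constant, this follows from $|4+\xi^2|\gtrsim1+|\xi|^2$. Otherwise
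$|4\sin^2(\eps\xi/2)/(\eps\xi)^2|$ is bounded by a constant less than $1$,
and so $|\Omega|\gtrsim\eps^{-2}$. Next, $\Sigma'(0)=0$, and
$\Sigma^{(j)}(X)=O((1+|X|)^{-2-j})$ for $j=1,2$ and
$|\operatorname{Im}X|\le1$. Hence $\pd_\eps\Omega=O(|\eps|\Xi^4)$ and
$\pd_\eps^2\Omega=O(\Xi^4)$, which give
$$\pd_\eps(1/\Omega)=O(|\eps|),\qquad\pd_\eps^2(1/\Omega)=O(1)$$
uniformly in the strip. It follows that $P_\eps$ is a $C^1$ family of bounded
operators on the Banach algebra
$$\mathcal X=\{f:\ f\text{ is even and }\cosh(bx)f\in H^2(\R)\},$$
with $\pd_\eps P_\eps=O(|\eps|)$.

The linearization of \eqref{eq:fixed} at $(\eps,\varphi)=(0,\phi)$ is
$f\mapsto f-P_0(\phi f)$, a compact perturbation of the identity on
$\mathcal X$. It is injective, because the $L^2$ kernel of
$-\pd_x^2+4-12\phi$ is spanned by the odd function $\phi'$. The implicit
function theorem gives a $C^1$ branch of solutions in $\mathcal X$ that
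passes through $\phi$ and has $\eps$-derivative $O(|\eps|)$. The same
argument in the even functions of $H^1(\R)$ gives local uniqueness there, so
this branch is $\varphi_\eps$. This proves (P).

\end{document}
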